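\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bfM}{\mathbf M}
\newcommand{\bfL}{\mathbf L}
\newcommand{\calL}{\mathcal L}
\newcommand{\calB}{\mathcal B}
\newcommand{\pr}{\partial_r}

\title[The spectrum of the degree-one vortex]{The degree-one vortex in the abelian Yang--Mills--Higgs model: Spectral theory by comparison arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\"uhrmann, Palacios, Pusateri, Schlag and Shahshahani determined the spectrum of the equivariant linearization at the self-dual degree-one vortex by means of validated numerical integration. We give a short proof of their theorem, including the enclosure $\lambda^2\in[0.777471875,\,0.77747375]$ of the internal eigenvalue. Uniqueness of the internal mode and absence of a threshold resonance follow, with no numerics, from the bound $1-U^2<(1+r^2/8)^{-2}$ on the Higgs profile and Sturm comparison. The enclosure follows from the maximum principle and from residual bounds for two explicit polynomials, of degrees $16$ and $14$. The arithmetic behind these bounds is displayed in two tables.
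\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The model}
At self-dual coupling, the abelian Yang--Mills--Higgs equations for a complex field $\phi$ and a real one-form $A$ on $\R^{1+2}$ are
\[
 \mathbf D^\mu\mathbf D_\mu\phi+\tfrac12(1-|\phi|^2)\phi=0,\qquad
 \partial^\mu F_{\mu\nu}+\operatorname{Im}(\bar\phi\,\mathbf D_\nu\phi)=0,
\]
where $\mathbf D_\mu=\partial_\mu-iA_\mu$ and $F=dA$.

\subsection{Static solutions}
The degree-one vortex is the static solution $\phi=U(r)e^{i\theta}$, $A=a(r)\,d\theta$ determined by the Bogomolny system
\begin{equation}\label{eq:bog}
 \pr U=\frac{1-a}{r}\,U,\qquad \pr a=\frac r2(1-U^2),
\end{equation}
with $U(0)=a(0)=0$ and $U(\infty)=a(\infty)=1$. We use the following classical facts about it \cite[Chapter~III]{JT}. The fields are smooth, so that $U/r$ and $a/r^2$ are smooth functions of $r^2\ge0$, and $\pr U(0)>0$. One has $0<U,a<1$ for $r>0$. Finally, $1-U$ and $1-a$ decay exponentially.

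\subsection{Equivariant perturbations}
In the gauge of Stuart \cite{Stu}, equivariant perturbations of the vortex solve $(\partial_t^2+\bfM)y=0$ to first order, see \cite{LPPSS1}. Here $\bfM=\operatorname{diag}(\bfL,\bfL)$ acts on $L^2(r\,dr)^4$, and
\[
 \bfL=\begin{pmatrix}
 -\Delta+\frac{(1-a)^2}{r^2}-\frac{\pr a}{r}+U^2&-2\pr U\\[2pt]
 -2\pr U&-\Delta+\frac1{r^2}+U^2
 \end{pmatrix},\qquad \Delta=\pr^2+\tfrac1r\pr .
\]
The matrix $\bfL-(-\Delta+r^{-2})I$ is bounded and symmetric. Moreover, $-\Delta+r^{-2}$ is conjugate to $-\pr^2+\frac3{4r^2}$, which is limit point at $0$ and at $\infty$ \cite[Appendix to Section~X.1]{RS}. Thus $\bfL$ and $\bfM$ are essentially selfadjoint on test functions supported in $(0,\infty)$. We use the same letters for their closures.

\subsection{Results}
We prove the following theorem, which is \cite[Theorem~1.1]{LPPSS1}.

\begin{theorem}[Spectrum of the linearized operator]\label{thm:main}
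\leavevmode
\begin{itemize}
\item[(i)] On its continuous spectral subspace, $\bfM$ is purely absolutely continuous, with spectrum $[1,\infty)$. The threshold $1$ is not an eigenvalue. Nor is it a resonance: the differential equation $\bfM y=y$ has no nonzero bounded solution on $(0,\infty)$.
\item[(ii)] Below $1$, the spectrum of $\bfM$ consists of one eigenvalue $\lambda^2$, of multiplicity two, and
\[
 \lambda^2\in[0.777471875,\,0.77747375].
\]
It is the ground state energy of $-\Delta+U^2$. If $\psi$ is the radial ground state with $\int_0^\infty\psi^2r\,dr=1$, then
\[
 Y_1=\lambda^{-1}(U\psi,-\pr\psi,0,0)^T,\qquad Y_2=\lambda^{-1}(0,0,U\psi,-\pr\psi)^T
\]
form an orthonormal basis of the eigenspace.
\end{itemize}
\end{theorem}

\begin{rem}
In \cite{LPPSS1}, a resonance is a threshold solution of one of the scalar operators \eqref{eq:partners} that is subordinate at both endpoints. Such solutions are bounded, so Proposition~\ref{prop:scalar} excludes them. That paper also verifies a Fermi Golden Rule. This is a separate result, which we do not treat.
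\end{rem}

\subsection{Previous results}
Linear stability of the vortex is due to Gustafson and Sigal \cite{GS}. The internal mode was computed numerically by Goodman and Hindmarsh \cite{GH} and by Alonso-Izquierdo, Garc\'ia Fuertes and Mateos Guilarte \cite{AGM}. Its existence reflects the fact that attractive potentials in the plane always bind \cite{Sim}. Gavrea, Harland and Speight \cite{GHS} obtain shape modes of $\mathbb{CP}^1$ vortices from a scalar operator in a similar way.

Theorem~\ref{thm:main} was proved in \cite{LPPSS1}, and it underlies the asymptotic stability theory of \cite{LPPSS2,LPPSS3}. That proof encloses $\pr U(0)$ to sixteen digits and then integrates the differential equations in $220$-bit interval arithmetic, with Frobenius and Volterra estimates at the endpoints. The computer enters the tail bounds for the vortex, the positivity of one scalar potential, the eigenvalue count through Set\^o's inequality \cite{Seto}, the exclusion of a resonance, and the location of $\lambda^2$.

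Several of our tools are borrowed. The passage to the super-symmetric partner is that of \cite{AGM,LPPSS1}, and the factorization in Lemma~\ref{lem:L1} is from \cite[Section~3]{AGM}. Comparison with Liouville's equation is a classical device in planar eigenvalue problems \cite{Ban}. Estimating a ground state energy from the pointwise residual of a positive function goes back to Barta \cite{Bar}. Costin, Huang and Schlag \cite{CHS} used explicit approximate solutions to settle a spectral problem for the cubic Schr\"odinger soliton. What we add is the bound \eqref{eq:liou} with its spectral consequences, and an enclosure argument that avoids shooting.

\subsection{The role of computation}
Only the digits of $\lambda^2$ require any arithmetic. It amounts to differentiating and multiplying polynomials with rational coefficients, and it can be followed with a pocket calculator in Section~\ref{sec:tables}. No result of \cite{LPPSS1,LPPSS2,LPPSS3} is assumed.

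\section{Overview}

Section~\ref{sec:susy} shows that $\bfL$ is unitarily equivalent to a sum $\calL_1\oplus\calL_2$ of scalar operators, with $\calL_2=-\Delta+U^2$. This reduces the theorem to Proposition~\ref{prop:scalar}, whose proof has three steps.

\subsection{The vortex profile}
In the variable $x=r^2/4$, the function $w=1-a$ solves the quadratic equation $xw''=w+ww'$. Its initial value problem is exponentially unstable, but its boundary value problem obeys a maximum principle. An approximate solution therefore differs from $w$ by at most twice its residual. Another application of the maximum principle bounds $1-U^2$ by $V_*=(1+r^2/8)^{-2}$. See Section~\ref{sec:vortex}.

\subsection{The spectral properties of $\calL_1$ and $\calL_2$}
The threshold equation for $\calL_1$ has the positive solution $rU$, which settles that operator. For $\calL_2$ we compare with $(8-r^2)/(8+r^2)$, a bounded solution of $(\Delta+V_*)Z=0$ with a single zero. This excludes a second eigenvalue and a resonance at the same time. See Section~\ref{sec:scalar}.

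\subsection{The internal mode}
The logarithmic derivative of the ground state solves a Riccati equation that involves the vortex only through $w$. From an approximate solution we build a positive function that solves the eigenvalue equation on $r\le24$, with an energy that varies slightly from point to point. Crude decay bounds handle $r>24$. See Section~\ref{sec:mode}.

\section{Spectral theory}\label{sec:susy}

\subsection{Domains and super-symmetry}
Consider the differential expressions
\[
 \calB=\begin{pmatrix}\pr-\frac{1-a}r&U\\U&\pr+\frac1r\end{pmatrix},\qquad
 \calB^\dagger=\begin{pmatrix}-\pr-\frac{2-a}r&U\\U&-\pr\end{pmatrix},
\]
which are formal adjoints in $L^2(r\,dr)^2$. Multiplying out and using \eqref{eq:bog} gives $\calB^\dagger\calB=\bfL$ and $\calB\calB^\dagger=\operatorname{diag}(\calL_1,\calL_2)$, where
\begin{equation}\label{eq:partners}
 \calL_1=-\Delta+\frac{(2-a)^2}{r^2}+\frac{1+U^2}2,\qquad \calL_2=-\Delta+U^2 .
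\end{equation}
We realize $\calL_1$ and $\calL_2$ as Friedrichs extensions from $C_c^\infty(0,\infty)$. Since $C_c^\infty(\R^2\setminus\{0\})$ is dense in $H^1(\R^2)$, the domain of $\calL_2$ is $H^2_{\rm rad}(\R^2)$. In particular, its eigenfunctions are bounded and smooth on $\R^2$.

\begin{lem}\label{lem:susy}
There is a unitary operator $\mathcal J$ with $\bfL=\mathcal J(\calL_1\oplus\calL_2)\mathcal J^{-1}$. If $\psi$ is an eigenfunction of $\calL_2$ with eigenvalue $\lambda^2$, then $\mathcal J(0,\psi)=\lambda^{-1}(U\psi,-\pr\psi)$.
\end{lem}

\begin{proof}
Let $T$ be the closure of $\calB^\dagger$ on test functions. On these, $\|Tf\|^2$ is the quadratic form of $\calL_1\oplus\calL_2$. Hence $T^*T=\calL_1\oplus\calL_2$. The operator $TT^*$ is selfadjoint and agrees with $\bfL$ on test functions, so $TT^*=\bfL$. Both potentials in \eqref{eq:partners} are positive, so $\ker T=\{0\}$.

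Let $y=(y_1,y_2)\in\ker T^*$, which we may take real. Then $\calB y=0$, that is,
\[
 \pr(y_1/U)=-y_2,\qquad \pr(ry_2)=-rUy_1 .
\]
By Cauchy--Schwarz, the second equation gives $ry_2=c+O(r^2)$ as $r\to0$. Here $c=0$, because $y_2\in L^2(r\,dr)$. By the first equation, $y_1/U$ is then bounded near $0$. Integrating $\pr(ry_1y_2/U)=-r(y_1^2+y_2^2)$, we find that $ry_1y_2/U\to-\|y\|^2$ as $r\to\infty$. Since $ry_1y_2$ is integrable, $y=0$.

As both kernels are trivial, the factor $\mathcal J$ in the polar decomposition $T=\mathcal J(T^*T)^{1/2}$ is unitary. Both claims follow.
\end{proof}

\subsection{The spectra of the scalar operators}

\begin{lem}\label{lem:ac}
For $j=1,2$, the essential spectrum of $\calL_j$ is $[1,\infty)$, and the spectrum in $(1,\infty)$ is purely absolutely continuous.
\end{lem}

\begin{proof}
The operators $\calL_1-1$ and $\calL_2-1$ differ from $-\Delta+4r^{-2}$ and $-\Delta$, respectively, by bounded functions that vanish at infinity. Weyl's theorem gives the first claim.

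For the second, write $H=r^{1/2}(\calL_j-1)r^{-1/2}=-\pr^2+q$. The potential $q$ is real and integrable on $(1,\infty)$. For $\operatorname{Im}\xi\ge0$, $\xi\ne0$, the usual Volterra iterations give two solutions of $Hf=\xi^2f$, both continuous in $\xi$ together with their $r$-derivatives. The regular solution $f_0$ is asymptotic at $0$ to $r^{5/2}$ if $j=1$, and to $r^{1/2}$ if $j=2$. The Jost solution $f_\infty$ is asymptotic to $e^{i\xi r}$ at infinity. For nonreal $\xi^2$, the resolvent $(H-\xi^2)^{-1}$ has the kernel
\[
 \frac{f_0(\min(r,t))\,f_\infty(\max(r,t))}{f_\infty\pr f_0-f_0\pr f_\infty}.
\]
For $\xi>0$ the solution $f_0$ is real. It is therefore not a multiple of $f_\infty$, and the denominator does not vanish. So for $g\in C_c^\infty(0,\infty)$, the function $\langle g,(H-\zeta)^{-1}g\rangle$ extends continuously from the upper half-plane to $(0,\infty)$. By Stone's formula, the spectral measure of $g$ has a continuous density there. Such $g$ are dense.
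\end{proof}

\begin{prop}\label{prop:scalar}
For $j=1,2$, the number $1$ is not an eigenvalue of $\calL_j$, and $\calL_jf=f$ has no nonzero bounded solution on $(0,\infty)$. Moreover, $\calL_1\ge1$, while the spectrum of $\calL_2$ below $1$ is one simple eigenvalue $\lambda^2\in[0.777471875,\,0.77747375]$.
\end{prop}

This is proved in Lemmas~\ref{lem:L1}, \ref{lem:L2} and~\ref{lem:encl} below.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:susy}, $\bfM$ is unitarily equivalent to two copies of $\calL_1\oplus\calL_2$, and $Y_1,Y_2$ are the images of the two copies of $(0,\psi)$. Lemma~\ref{lem:ac} and Proposition~\ref{prop:scalar} thus give every assertion except the one on bounded solutions.

Let $y$ be a bounded solution of $\bfL y=y$. Its components satisfy $\pr\big(r^{-1}\pr(ry_j)\big)=O(1)$ on $(0,\infty)$. Near $0$, two integrations give $y_j=O(r)$ and $\pr y_j=O(1)$. For $r\ge1$, the same equation and the boundedness of $y_j$ give $\pr y_j=O(1)$. The components of $\calB y$ are therefore bounded solutions of $\calL_jf=f$, so they vanish. Hence $y=\calB^\dagger\calB y=0$.
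\end{proof}

\section{Approximating the vortex profiles}\label{sec:vortex}

Throughout the rest of the paper, primes denote derivatives with respect to $x=r^2/4$. In this variable, $\Delta f=(xf')'$ and $r\,dr=2\,dx$. Put
\[
 u=U^2,\qquad V=1-u,\qquad w=1-a .
\]
Then \eqref{eq:bog} becomes
\begin{equation}\label{eq:x}
 xu'=uw,\qquad w'=-V,\qquad\text{and hence}\qquad xw''=uw=w+ww'.
\end{equation}
In particular, $V$ is decreasing, $\int_0^\infty V\,dx=1$, and $a\le\min(1,x)$.

\subsection{Global bounds}

\begin{lem}\label{lem:liou}
For all $x>0$,
\begin{equation}\label{eq:liou}
 V<V_*:=\frac4{(2+x)^2}.
\end{equation}
Moreover, $w\le e^{-1.6(\sqrt x-2)}$ for $x\ge4$.
\end{lem}

\begin{proof}
Let $u_*=1-V_*=x(4+x)/(2+x)^2$. The function $h=\log(u/u_*)$ is smooth on $[0,\infty)$ and tends to $0$ at infinity. We have $(x(\log u)')'=u-1$ and $(x(\log u_*)')'=4(4+x)^{-2}-V_*$. Therefore
\[
 xh''+h'=u-u_*-\frac4{(4+x)^2}.
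\]
If $h\le0$ somewhere, then $h$ attains a nonpositive minimum. There the right side is negative. The left side is nonnegative, even if the minimum is at $x=0$. This contradiction proves \eqref{eq:liou}.

For $x\ge4$ we now know that $u>8/9$. The function $g=e^{-1.6(\sqrt x-2)}$ satisfies
\[
 xg''=(0.64+0.4x^{-1/2})g\le ug
\]
there. Thus $x(w-g)''\ge u(w-g)$, and $w-g$ has no positive interior maximum. It is negative at $x=4$ and tends to $0$, so $w\le g$.
\end{proof}

\subsection{An explicit approximation}
This subsection is needed only for the digits of $\lambda^2$. Set
\[
 X=144,\qquad z=(1+x/3)^{-1/2},\qquad k_0=0.2225271875 .
\]
Thus $1-k_0$ is the midpoint of the interval in Theorem~\ref{thm:main}. In the next lemma, $W$ approximates $w$ and $Q$ approximates $-\psi'/\psi$. Both are polynomials in $z$. They are written down and checked in Section~\ref{sec:tables}.

\begin{lem}\label{lem:poly}
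There are smooth functions $W,Q$ on $[0,X]$ with the following properties.
\begin{itemize}
\item[(a)] $W(0)=1$, $|W(X)|\le10^{-8}$, and $|W'|\le1$.
\item[(b)] $0.27z\le Q\le0.78z$, and $XQ(X)\le5.95$.
\item[(c)] The residuals
\[
 \rho=W+WW'-xW'',\qquad \sigma=xQ^2-(xQ)'-W'-k_0
\]
satisfy $|\rho|\le2.7\cdot10^{-7}$ and $|\sigma|\le1.2\cdot10^{-7}$.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:error}
Let $\eta=w-W$ and $\varepsilon=5.4\cdot10^{-7}$. Then $|\eta|\le\varepsilon\min(1,x)$ on $[0,X]$.
\end{lem}

\begin{proof}
Let $Nf=-xf''+Wf'+uf$. Since $ww'-WW'=W\eta'+w'\eta$, equation \eqref{eq:x} gives $N\eta=-\rho$. The profile $a$ serves as a barrier. Indeed, $1-W\le x$ by Lemma~\ref{lem:poly}(a), so
\[
 Na=uw+WV+ua=1-(1-W)V\ge1-xV_*\ge\tfrac12 .
\]
Hence $N(\varepsilon a\pm\eta)\ge0$. The functions $\varepsilon a\pm\eta$ vanish at $0$. They are positive at $X$, because Lemma~\ref{lem:liou} gives $a(X)\ge1-e^{-16}$ and $|\eta(X)|\le e^{-16}+10^{-8}<1.3\cdot10^{-7}$. As $u>0$, they have no negative interior minimum. Therefore $|\eta|\le\varepsilon a\le\varepsilon\min(1,x)$.
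\end{proof}

\section{Spectral properties of the operators $\calL_1,\calL_2$}\label{sec:scalar}

\subsection{The operator $\calL_1$}

\begin{lem}\label{lem:L1}
One has $\calL_1\ge1$. No nonzero solution of $\calL_1f=f$ is bounded or belongs to $L^2(r\,dr)$.
\end{lem}

\begin{proof}
Let $\mathcal A=\pr-(2-a)/r$. By \eqref{eq:bog},
\[
 \mathcal A^\dagger\mathcal A=-\Delta+\frac{(2-a)^2}{r^2}-\frac{\pr a}r=\calL_1-1,\qquad \mathcal A(rU)=0 .
\]
Thus $\calL_1\ge1$, and the solutions of $\calL_1f=f$ are
\[
 f=c_1\,rU+c_2\,rU\int_r^\infty\frac{dt}{t^3U(t)^2}.
\]
If $c_2\ne0$, then $|f|$ is comparable to $r^{-2}$ near $0$. If $c_2=0$ and $c_1\ne0$, then $|f|$ is comparable to $r$ at infinity.
\end{proof}

\subsection{The operator $\calL_2$}
The equation $\calL_2f=(1-k)f$ reads
\begin{equation}\label{eq:ev}
 (xf')'=(k-V)f .
\end{equation}

\begin{lem}\label{lem:sturm}
If $k\ge0$, a nonzero bounded real solution of \eqref{eq:ev} has no zeros in $(0,\infty)$.
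\end{lem}

\begin{proof}
Otherwise $\{f\ne0\}$ has at least two components, and one of them, say $I=(\alpha,\beta)$, does not contain the point $2$. We may assume $f>0$ on $I$. The function $Z=|2-x|/(2+x)$ satisfies $0<Z<1$ and $(xZ')'=-V_*Z$ on $I$. Put
\[
 J=x(Zf'-Z'f)=xZ^2(f/Z)'.
\]
By \eqref{eq:liou}, $J'=(k+V_*-V)Zf>0$ on $I$. If $\alpha>0$, then $f(\alpha)=0$ and so $J(\alpha+)\ge0$. Likewise $J(\beta-)\le0$ if $\beta<\infty$. These two inequalities cannot both hold, which leaves two cases.

If $\alpha>0$ and $\beta=\infty$, then $J\ge c>0$ for large $x$, so $(f/Z)'\ge c/x$ there. If $\alpha=0$ and $\beta<\infty$, then $J\le-c<0$ for small $x$, so $(f/Z)'\le-c/x$ there. Since $Z\to1$ at $0$ and at $\infty$, the function $f$ is unbounded in either case.
\end{proof}

\begin{lem}\label{lem:L2}
The equation $\calL_2f=f$ has no nonzero bounded solution; in particular, $1$ is not an eigenvalue. The spectrum of $\calL_2$ below $1$ consists of one simple eigenvalue $\lambda^2>0$. Its eigenfunction can be chosen positive, and is then nonincreasing.
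\end{lem}

\begin{proof}
Let $f\not\equiv0$ be a bounded real solution of \eqref{eq:ev} with $k=0$. By Lemma~\ref{lem:sturm} we may take $f>0$. Then $xf'$ is strictly decreasing. Hence, for some $c>0$, either $xf'\ge c$ near $0$ or $xf'\le-c$ near infinity. Both contradict boundedness.

By Lemma~\ref{lem:ac}, the spectrum below $1$ is discrete. By Lemma~\ref{lem:sturm}, the corresponding real eigenfunctions have no zeros, so no two of them are orthogonal. Thus there is at most one eigenvalue, counted with multiplicity. There is at least one, since for $f=e^{-\nu x}$
\[
 \int_0^\infty\big(xf'^2-Vf^2\big)\,dx=\frac14-\int_0^\infty Ve^{-2\nu x}\,dx\longrightarrow-\frac34\qquad(\nu\to0+).
\]
It is positive because $U^2>0$.

The eigenfunction $\psi>0$ solves \eqref{eq:ev} with $k=1-\lambda^2$, and $x\psi'$ vanishes at $0$. Suppose $\psi'(x_0)>0$. Then $k-V$ is positive somewhere in $(0,x_0)$. Since $V$ decreases, $k-V$ is positive on all of $[x_0,\infty)$. So $\psi$ increases there, which is impossible for $\psi\in L^2$.
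\end{proof}

\section{Approximating the internal mode}\label{sec:mode}

\begin{lem}\label{lem:encl}
One has $|\lambda^2-0.7774728125|<9.2\cdot10^{-7}$. In particular, $\lambda^2$ lies in $[0.777471875,\,0.77747375]$.
\end{lem}

\begin{proof}
Write $k=1-\lambda^2$. We must show that $|k-k_0|<\gamma+\tau$, where $\gamma=8.6\cdot10^{-7}$ and $\tau=6\cdot10^{-8}$.

\smallskip
\noindent\emph{The comparison function.}
We absorb the error $\eta=w-W$ into $Q$, so that no bound on $\eta'$ is needed. On $[0,X]$, define the smooth functions
\[
 P=Q-\frac\eta x,\qquad \chi(x)=\exp\Big(-\int_0^xP\Big).
\]
Since $V=-W'-\eta'$, we have
\begin{equation}\label{eq:chi}
 (x\chi')'=(K-V)\chi,\qquad K:=xP^2-(xP)'+V=k_0+\sigma-2Q\eta+\frac{\eta^2}x .
\end{equation}
Note that $z\min(1,x)\le\sqrt3/2$. Lemmas~\ref{lem:poly} and~\ref{lem:error} therefore give
\begin{equation}\label{eq:K}
 |K-k_0|\le1.2\cdot10^{-7}+0.78\sqrt3\,\varepsilon+\varepsilon^2<\gamma .
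\end{equation}
Moreover, $|P-Q|\le\varepsilon$ and $\int_0^Xz\,dx=36$. By Lemma~\ref{lem:poly}(b),
\begin{equation}\label{eq:crude}
 0<P<0.8,\qquad XP(X)<6,\qquad \chi(X)<e^{-9.7},\qquad \int_0^X\chi^2\,dx>0.6 .
\end{equation}

\smallskip
\noindent\emph{The lower bound for $k$.}
Suppose $k\le k_0-\gamma-\tau$, so that $k-K\le-\tau$ by \eqref{eq:K}. Extend $\chi$ continuously so that it is linear on $[144,180]$ and zero beyond. Since $\calL_2\ge1-k$,
\[
 \int_0^\infty\big(x\chi'^2+(k-V)\chi^2\big)\,dx\ge0 .
\]
By \eqref{eq:chi}, \eqref{eq:crude} and integration by parts, the interval $[0,X]$ contributes
\[
 -XP(X)\chi(X)^2+\int_0^X(k-K)\chi^2\,dx\le-0.6\,\tau=-3.6\cdot10^{-8}.
\]
The interval $[144,180]$ contributes at most $(4.5+12k)\chi(X)^2\le7.5\,e^{-19.4}<3\cdot10^{-8}$. The sum is negative, a contradiction.

\smallskip
\noindent\emph{The upper bound for $k$.}
Suppose $k\ge k_0+\gamma+\tau$, so that $k-K\ge\tau$. Let $\psi_0=\psi/\psi(0)$. We first bound $\psi_0(X)$. For $x\ge4$, \eqref{eq:liou} gives $V\le\frac29x^{-1/2}<k$. Hence $g=e^{-0.94(\sqrt x-2)}$ satisfies
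\[
 (xg')'=\big(0.2209-0.235\,x^{-1/2}\big)g\le(k-V)g ,
\]
and $\psi_0-g$ has no positive maximum in $(4,\infty)$. By Lemma~\ref{lem:L2}, it is nonpositive at $4$ and tends to $0$. Thus $\psi_0(X)\le g(X)=e^{-9.4}$.

Now consider $J=x(\chi\psi_0'-\chi'\psi_0)=x\chi^2(\psi_0/\chi)'$ on $[0,X]$. It vanishes at $0$, and
\[
 J'=(k-K)\chi\psi_0\ge\tau\chi\psi_0 .
\]
So $J\ge0$, whence $\psi_0\ge\chi$. It follows that $J(X)\ge\tau\int_0^X\chi^2\,dx\ge3.6\cdot10^{-8}$. On the other hand, $\psi_0'\le0$ and \eqref{eq:crude} give
\[
 J(X)\le XP(X)\chi(X)\psi_0(X)\le6\,e^{-19.1}<3.1\cdot10^{-8}.
\]
This is again a contradiction.
\end{proof}

\section{The finite computation}\label{sec:tables}

\subsection{The two polynomials}
Define $s$ by $z=(4+3s)/7$. As $x$ runs from $0$ to $X$, the variable $s$ runs from $1$ to $-1$. Let $T_n=T_n(s)$ be the Chebyshev polynomials. For a polynomial $F=\sum_nF_nT_n$, put $\|F\|_1=\sum_n|F_n|$. Then $|F|\le\|F\|_1$ on $[-1,1]$. We set
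\[
 W=\sum_{n=0}^{16}W_nT_n,\qquad S=\sum_{n=0}^{14}S_nT_n,\qquad Q=zS,
\]
where $10^9W_n$ and $10^9S_n$ are, by definition, the integers in the columns $W$ and $S$ of Tables~\ref{tab:W} and~\ref{tab:S}.

These integers were found by interpolating approximate series solutions at the points $s=\cos(j\pi/16)$, using numerical values from \cite{LPPSS1,Oha} as guesses. Their origin plays no part in the proof.

The other columns follow from three rules. First, $2T_jT_m=T_{j+m}+T_{|j-m|}$. Second,
\[
 \partial_sF=\tfrac12d_0+\sum_{n\ge1}d_nT_n,\qquad d_{n-1}=d_{n+1}+2nF_n,
\]
with $d_n=0$ for $n\ge\deg F$. Third, since $x=3(z^{-2}-1)$,
\begin{align*}
 -F'&=\tfrac7{18}z^3\,\partial_sF=\tfrac1{3528}\big(472+657T_1+216T_2+27T_3\big)\,\partial_sF,\\
 -xF'&=\tfrac76z(1-z^2)\,\partial_sF=\tfrac1{392}\big(104-23T_1-72T_2-9T_3\big)\,\partial_sF,\\
 xQ^2&=3(1-z^2)S^2=\tfrac9{98}\big(19-16T_1-3T_2\big)\,S^2 .
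\end{align*}
The middle formula with $F=-W'$ gives $xW''$. With $F=Q$ it gives $(xQ)'=Q+xQ'$. All these functions are thus polynomials in $s$ with rational coefficients. The only long products are $W\cdot W'$ and $S\cdot S$.

The tables list the coefficients of index $n\le20$ in units of $10^{-9}$. Each derived entry has been rounded separately, at the end of the calculation, and lies within one unit of its exact value.

\begin{table}[htbp]
\centering\small
\[
\begin{array}{r|r|r|r|r|r}
n&W&-W'&xW''&-WW'&\rho\\ \hline
0&248454227&211167478&87593302&160860919&5\\
1&411775557&366322065&115483081&296292469&7\\
2&230936045&238891223&-546535&231482571&9\\
3&83912011&117500530&-69663250&153575254&6\\
4&19097084&44825530&-67731874&86828951&8\\
5&3896810&14568651&-38324846&42221651&5\\
6&1455411&4644988&-16542655&17998059&7\\
7&386032&1471340&-6551816&6937843&5\\
8&48302&429196&-2457828&2506124&6\\
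9&29892&126020&-838480&868369&3\\
10&7987&38316&-282309&290291&5\\
11&-451&10378&-94536&94082&2\\
12&1018&3001&-28891&29903&6\\
13&90&912&-9266&9346&10\\
14&-61&213&-2954&2861&33\\
15&58&62&-834&862&30\\
16&-12&10&-279&254&12\\
17&0&-5&-51&71&-19\\
18&0&-1&15&18&-33\\
19&0&0&7&4&-11\\
20&0&0&1&1&-1
\end{array}
\]
\caption{Chebyshev coefficients for the vortex equation, in units of $10^{-9}$.}\label{tab:W}
\end{table}

\begin{table}[htbp]
\centering\small
\[
\begin{array}{r|r|r|r|r|r}
n&S&S^2&xQ^2&(xQ)'&\sigma\\ \hline
0&458433303&238616605&237642322&226282615&-2\\
1&227566044&225688298&-61137223&305184848&-6\\
2&69555680&93698848&-92860801&146030429&-6\\
3&16419242&31870125&-52156912&65343623&-5\\
4&3967812&10074567&-21198753&23626782&-6\\
5&1139149&3162280&-7017779&7550876&-4\\
6&298340&960083&-2251337&2393655&-5\\
7&66071&277845&-719852&751492&-4\\
8&20172&82186&-211449&217753&-5\\
9&5515&23909&-62019&64005&-3\\
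10&957&6553&-18948&19371&-3\\
11&409&1933&-5154&5227&-3\\
12&99&543&-1484&1520&-3\\
13&7&140&-455&459&-2\\
14&12&44&-108&111&-7\\
15&0&11&-36&36&-9\\
16&0&3&-10&10&-10\\
17&0&1&-2&1&-8\\
18&0&0&-1&0&-2\\
19&0&0&0&0&0\\
20&0&0&0&0&0
\end{array}
\]
\caption{Chebyshev coefficients for the Riccati equation, in units of $10^{-9}$.}\label{tab:S}
\end{table}

\subsection{Proof of Lemma~\ref{lem:poly}}
(a) Since $T_n(\pm1)=(\pm1)^n$, the sum and the alternating sum of the column $W$ give $W=1$ at $x=0$ and $W=2\cdot10^{-9}$ at $x=X$. The polynomial $W'$ has degree $18$, and the absolute values in its column add up to $999999919$. Allowing $19$ units for rounding, $\|W'\|_1<1$.

\smallskip
(b) All $S_n$ are positive, so $S\le\sum_nS_n=0.777472812$. Next,
\[
 S_0+S_1s+S_2(2s^2-1)\ge S_0-S_2-\frac{S_1^2}{8S_2}>0.295,\qquad \sum_{n\ge3}S_n<0.022 .
\]
Hence $S>0.27$. At $x=X$ we have $z=1/7$ and $S=0.287079938$, so $XQ(X)<5.95$.

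\smallskip
(c) The absolute values in the column $\rho$ add up to $223$. Coefficients of index $n\ge21$ come only from $WW'$, whose factors have degrees $16$ and $18$. By Table~\ref{tab:W}, the $j$th coefficient of either factor is at most $4\cdot3^{-j}$ in modulus. For each $n\ge21$, at most $14$ pairs of indices have sum $n$. These coefficients therefore contribute at most
\[
 \tfrac12\cdot14\cdot16\sum_{n\ge21}3^{-n}<17\cdot10^{-9}
\]
to $\|\rho\|_1$. Allowing $21$ units for rounding,
\[
 \|\rho\|_1\le(223+21+17)\cdot10^{-9}<2.7\cdot10^{-7}.
\]

The absolute values in the column $\sigma$ add up to $93$. Coefficients of index $n\ge21$ come only from $3(1-z^2)S^2$, and they involve only the coefficients of $S^2$ of index at least $19$. We have $S_j\le4^{1-j}$ and $\|3(1-z^2)\|_1<4$. For each $n\ge19$, at most $10$ pairs of indices have sum $n$. The contribution to $\|\sigma\|_1$ is thus at most
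\[
 4\cdot\tfrac12\cdot10\cdot16\sum_{n\ge19}4^{-n}<2\cdot10^{-9}.
\]
Therefore $\|\sigma\|_1\le(93+21+2)\cdot10^{-9}<1.2\cdot10^{-7}$. \qed

\end{document}
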